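\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\Par}{\operatorname{Par}}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}

\title{The optimal small cancellation conditions for bi-exactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that countably generated $C'(\frac2{11})$-groups and $C(7)$-groups are bi-exact, and that neither $\frac2{11}$ nor $7$ can be improved. We also prove that a graphical $C(7)$-group defined by a graph with finite components is bi-exact if and only if that graph has property A.
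\end{abstract}

\section{Introduction}

Bi-exactness originates in Ozawa's work on solid von Neumann algebras \cite{Oz04} and is now a standard hypothesis in rigidity theorems. It holds for amenable groups and for hyperbolic groups \cite[Chapter 15]{BO}; see \cite{CTY,CY} for recent results on relatively hyperbolic groups and wreath-like products.

Oyakawa \cite{Oy} proved that finitely generated $C'(\frac1{33})$-groups are bi-exact. He also treated countably generated $C'(\lambda)$-groups with $\lambda<\frac1{33}$ in which each generator shares relations with a bounded number of generators. To our knowledge these are the best results so far for general infinite presentations. More is known about the weaker property of exactness. It holds for finitely generated $C'(\frac16)$-groups by Sledd \cite{Sl}, and for finitely presented $C(6)$-groups by Blufstein, Chepoi, Gui and Osajda \cite{BCGO}. In a related direction, Karpinski, Osajda and Oyakawa \cite{KOO} proved hyperfiniteness of boundary actions for a class of graphical $C'(\frac1{10})$-groups.

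We determine exactly which of the conditions $C'(\lambda)$ and $C(p)$ imply bi-exactness.

\begin{thm}\label{thm:main}
Let $G=\langle X\mid\mathcal R\rangle$ with $X$ countable. If $\mathcal R$ satisfies $C'(\frac2{11})$ or $C(7)$, then $G$ is bi-exact.
\end{thm}

\begin{thm}\label{thm:sharp}
There is a finite presentation which satisfies $C(6)$, satisfies $C'(\lambda)$ for every $\lambda>\frac2{11}$, and defines a group that is not bi-exact.
\end{thm}

Thus all countably generated $C'(\frac16)$-groups are bi-exact, and the threshold for bi-exactness lies strictly beyond the threshold $\frac16$ for hyperbolicity of finitely presented groups. Graphical small cancellation groups need not be exact \cite{Os20}. We show that for them this is the only obstruction.

\begin{thm}\label{thm:graphical}
Let $\Theta$ be a graph with finite components, labelled by a countable set and satisfying the graphical $C(7)$-condition. Then $G=G(\Theta)$ satisfies condition \eqref{eq:S} below. Moreover, the following are equivalent: $G$ is bi-exact; $G$ is exact; $\Theta$ has property A.
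\end{thm}

The idea of the proof is as follows. We join any two vertices $g,h$ of the Cayley graph by a path that is well defined modulo certain relators, which we call essential. The main step is Proposition \ref{prop:count}: although a ball contains exponentially many perturbations of $(g,h)$, together they produce only polynomially many essential relators away from the endpoints. We prove this in the nerve of the cover by relators, which is systolic by work of Wise and of Osajda and Prytu{\l}a \cite{OPt}. Under $C'(\frac2{11})$ the nerve can contain flats, but they cannot branch (Lemma \ref{lem:flat}); this is the source of the constant. The role of branching is familiar from Wise's flat triplane theorem (see \cite{Hr}) and from \cite{BCGO}. We then let $h$ tend to infinity along an ultrafilter and average over a ray, over one relator, or over the essential relators. Unlike the construction of arrays in \cite{Oy}, this argument gives no explicit estimates.

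By \cite{Oz04} and \cite{Os20} respectively, our theorems have the following consequences.

\begin{cor}
The von Neumann algebra of every group in Theorem \ref{thm:main} is solid. There are finitely generated non-exact groups that satisfy \eqref{eq:S}.
\end{cor}

Section \ref{sec:prelim} contains a criterion for bi-exactness and the known results that we use. In Section \ref{sec:essential} we construct the paths and count essential relators. Theorems \ref{thm:main} and \ref{thm:graphical} are proved in Section \ref{sec:main}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bi-exact groups}

\begin{defn}
A countable group $G$ is \emph{exact} if it has a topologically amenable action on a nonempty compact space. It is \emph{bi-exact} if, in addition, some map $\mu\colon G\to\Prob(G)$ satisfies
\begin{equation}\tag{S}\label{eq:S}
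\lim_{x\to\infty}\|\mu(sxt)-s\mu(x)\|_1=0\qquad\text{for all }s,t\in G.
\end{equation}
\end{defn}

Both conditions pass to a subgroup $H$; for \eqref{eq:S}, push the measures forward by a left $H$-equivariant map $G\to H$.

Let $G$ be countably infinite, and let $\partial G$ be the compact space of free ultrafilters on $G$. A \emph{kernel} is a map $\mu\colon G\times G\to\Prob(G)$ with $\mu(kg,kh)=k\mu(g,h)$. It is \emph{local} if all the measures $\mu(1,x)$ are supported in one finite set. For $s,t\in G$, define $f^{s,t}_\mu\in C(\partial G)$ by
\[
f_\mu^{s,t}(\omega)=\lim_{x\to\omega}\|\mu(1,x)-\mu(s,xt)\|_1 .
\]
The next lemma is a variant of the standard Borel criterion for amenability of actions; compare \cite[Sections 5.2 and 15.1]{BO}.

\begin{lem}\label{lem:criterion}
Suppose that $\partial G$ is partitioned into finitely many Borel sets $\Omega_i$, invariant under left and right translations. Suppose that for each $i$ there are kernels $\mu_{l,m,n}$, $l,m,n\in\NN$, such that
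\begin{equation}\label{eq:limit}
\limsup_{l\to\infty}\limsup_{m\to\infty}\limsup_{n\to\infty}f^{s,t}_{\mu_{l,m,n}}(\omega)=0
\qquad(\omega\in\Omega_i,\ s,t\in G).
\end{equation}
Then $G$ satisfies \eqref{eq:S}. If all these kernels are local, then $G$ is bi-exact.
\end{lem}

\begin{proof}
Fix a finite set $1\in S\subset G$ and put $f_\mu=\sum_{s,t\in S}f_\mu^{s,t}$. Let $\nu$ be a Radon probability measure on $\partial G$. By Fatou's lemma there are kernels $\mu_i$ with $\int_{\Omega_i}f_{\mu_i}\,d\nu$ arbitrarily small. By regularity, there is a partition $G=\bigsqcup E_i$ such that the corresponding clopen sets approximate the $\Omega_i$ arbitrarily well, with respect to all images of $\nu$ under the maps $\omega\mapsto s^{-1}\omega t$, $s,t\in S$. Put $\mu(1,x)=\mu_i(1,x)$ for $x\in E_i$. Then $f_\mu=f_{\mu_i}$ on $\Omega_i$ outside a set of small measure. Hence $\inf_\mu\int f_\mu\,d\nu=0$.

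By the Hahn--Banach theorem, some convex combinations of the functions $f_\mu$ have arbitrarily small maximum. Since $f_\mu$ is convex in $\mu$, we get $\inf_\mu\max f_\mu=0$. These operations preserve locality. For a local kernel, $\mu(1,\cdot)$ extends continuously to $\partial G$, so in the local case the left action on $\partial G$ is amenable.

Finally, fix a proper length function on $G$. Choose kernels $\mu_n$ and radii $r_{n+1}\ge r_n+n$ such that $\|\mu_n(1,x)-\mu_n(s,xt)\|_1<1/n$ whenever $|s|,|t|\le n$ and $|x|\ge r_n$. For $|x|\geq r_1$, let $\mu(x)$ be the average of $\mu_n(1,x)$ over all $n$ with $r_n\le|x|$. This map satisfies \eqref{eq:S}.
\end{proof}

\subsection{Small cancellation groups}

Let $\Theta$ be a graph whose oriented edges are labelled by a countable set $X$ and its formal inverses. We always assume that its components are finite, that all degrees are at least two, and that distinct edges leaving a vertex have distinct labels. The group $G(\Theta)$ has generators $X$, and its relations are the labels of closed paths.

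A path $q$ in $\Theta$ is a \emph{piece} if some path with the same label is not the image of $q$ under a label-preserving isomorphism of components. The \emph{graphical $C(p)$-condition} says that no nontrivial cyclically reduced closed path is a concatenation of fewer than $p$ pieces. Classical presentations correspond to disjoint unions of cycles. For them this is the usual $C(p)$-condition, and $C'(\lambda)$ says that $|q|<\lambda|r|$ for each piece $q$ of a cycle $r$.

\begin{defn}\label{def:A}
The graph $\Theta$ has \emph{property A} if, for every finite $S\subset X$ and $\varepsilon>0$, there are a finite set $F$ of words and probability measures $\xi_v$ on the vertices of $\Theta$, one for each vertex $v$, such that:
\begin{itemize}
\item $\xi_v$ is supported on the ends of the paths from $v$ with label in $F$;
\item $\|\xi_v-\xi_w\|_1<\varepsilon$ if $v,w$ are joined by an edge with label in $S$.
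\end{itemize}
\end{defn}

For finite $X$ this is Yu's property A, uniformly over the components. A union of cycles has property A: use uniform measures on large balls in the subgraph of edges labelled by $S$.

\begin{rem}\label{rem:subdivide}
Replace each letter $x$ by a product $x_1\cdots x_7$ of new letters, and subdivide $\Theta$ accordingly. This preserves property A and replaces $G(\Theta)$ by its free product with a free group. Each nontrivial reduced piece of the new graph extends to a subdivided piece of the old one. Hence $C'(\frac2{11})$ and $C(7)$ are preserved, \emph{even if every single edge is counted as a piece}. Indeed, $1<\frac2{11}\cdot7$, and six single edges cannot cover a subdivided edge.
\end{rem}

Until the end of Section \ref{subsec:leave}, we assume that $X\neq\emptyset$, that this subdivision has been made, and that we are in one of two cases:
\begin{itemize}
\item[(M)] $\Theta$ is a union of cycles satisfying $C'(\frac2{11})$, and $p=6$;
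\item[(N)] $\Theta$ satisfies the graphical $C(7)$-condition, and $p=7$.
\end{itemize}
In both cases $C(p)$ holds. Let $\Gamma$ be the Cayley graph of $G=G(\Theta)$. A \emph{relator} is the image in $\Gamma$ of a component of $\Theta$ under a label-preserving map. A \emph{cell} is a relator, an edge or a vertex, regarded as a subgraph of $\Gamma$. From now on, a \emph{piece} of a cell $R$ means a path in $R\cap Q$ for some cell $Q\ne R$. We write $|R|$ for the number of edges of $R$.

Let $W$ be the graph whose vertices are the cells, two distinct cells being adjacent if they intersect. We denote its metric by $d$ and write $R\simeq Q$ if $d(R,Q)\le1$. In particular, the elements of $G$ are vertices of $W$. Recall that a flag complex is \emph{$p$-systolic} if it is connected and simply connected and its vertex links have no induced cycles of length $4,\dots,p-1$.

\begin{thm}[{\cite[Sections 6 and 7]{OPt}}]\label{thm:nerve}
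The components of $\Theta$ embed in $\Gamma$. The intersection of two or more distinct, pairwise intersecting cells is a nonempty tree (the Helly property). The flag complex of $W$ is $p$-systolic.
\end{thm}

In \cite{OPt} this is proved for the cone-cells of a simply connected graphical $C(p)$ complex. To include edges and vertices, attach to each of them a new triangle that meets $\Gamma$ only there, and cone off all relators and triangles. The resulting complex is $C(p)$ by Remark \ref{rem:subdivide}.

A closed path in a cell that consists of fewer than $p$ pieces is null-homotopic in that cell. In case (M), $R\cap Q$ is empty or an arc of length less than $\frac2{11}|R|$ for every relator $R$ and every cell $Q\ne R$.

\subsection{Systolic geometry}

A set of vertices of $W$ is \emph{convex} if it contains all geodesics between its members. We use the following known consequences of Theorem \ref{thm:nerve}.
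\begin{itemize}
\item[(W1)] $W$ has no isometric cycle of length greater than three \cite{Ch,JS}. In any such graph, the metric neighbourhoods of convex sets are convex \cite{FJ,SC}.
\item[(W2)] $W$ has no induced cycle of length $4,\dots,p-1$ \cite{JS}. Hence, if $u\not\simeq v$ are joined by two walks, and no inner vertex of one is equal or adjacent to an inner vertex of the other, then the total length of the walks is at least $p$.
\item[(W3)] There is a universal integer $C$ with the following property. Given a vertex $x$ and a finite set $H$ of vertices, there are geodesics $(r^y_i)_i$ from $x$ to each $y\in H$ such that
\[
d\big(r^y_{\lfloor c\,d(x,y)\rfloor},\,r^{z}_{\lfloor c\,d(x,z)\rfloor}\big)\le c\,d(y,z)+C\qquad(y,z\in H,\ 0\le c\le1).
\]
This is the contraction theorem for the Euclidean geodesics of Osajda and Przytycki \cite{OPz}.
\end{itemize}

\begin{rem}
It does not matter that $W$ may fail to be locally finite. Any finite configuration of cells lifts, with its intersections and distances, to a sufficiently large finite subpresentation, and the projection back does not increase distances. So the quoted statements follow from their locally finite versions.
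\end{rem}

For a nonempty convex set $\C$ and a cell $R\notin\C$, let $\Par_\C(R)$ be the set of neighbours of $R$ that are closer to $\C$. We call them the \emph{parents} of $R$ towards $\C$. Usually $\C$ is a single cell. The \emph{layer} $I_j(u,v)$ is the set of cells at distance $j$ from $u$ on geodesics from $u$ to $v$. A nonempty layer is an intersection of two balls, so it is convex. The next lemma is standard.

\begin{lem}\label{lem:parents}
\begin{itemize}
\item[(1)] $\Par_\C(R)$ is a clique. Two adjacent cells at the same positive distance from $\C$ have a common parent.
\item[(2)] Among the geodesics between two given cells, choose one that minimizes the sum of the distances of its vertices from a cell $u$. Along it, $d(u,\cdot)$ first strictly decreases, then is constant, and then strictly increases. Each of these parts may be empty.
\end{itemize}
\end{lem}

\begin{proof}
(1) By (W1) we may assume that the distance to $\C$ is one. The first claim follows from convexity. For the second, choose parents of the two cells as close to each other as possible. By convexity they are at distance at most two. If they are distinct, we get an induced cycle of length four or five.

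(2) Let $x,y,z$ be consecutive vertices, in either direction, with $x\in\Par_u(y)$. By (1), $z$ is not a parent of $y$. If $d(u,z)=d(u,y)$, then a common parent of $y$ and $z$ is adjacent to $x$ and can replace $y$, contradicting minimality. So $d(u,z)>d(u,y)$.
\end{proof}

\section{Essential relators}\label{sec:essential}

\subsection{Construction of paths}

A \emph{gallery} between distinct $g,h\in G$ is a geodesic $g=R_0,R_1,\dots,R_{n+1}=h$ in $W$. For a cell $R\ne g$, put
\[
\pi_R(g)=R\cap\bigcap_{P\in\Par_g(R)}P .
\]
This is a nonempty tree by the Helly property.

\begin{defn}
A path in a relator $R$ is \emph{short} if it traverses fewer than $\frac5{22}|R|$ distinct edges in case (M), and if it is a concatenation of at most two pieces in case (N). Every path in a cell that is an edge is short.

A relator $R$ is \emph{essential} for $(g,h)$ if it occurs in a gallery from $g$ to $h$ and no short path in $R$ joins $\pi_R(g)$ to $\pi_R(h)$. We denote the set of these relators by $\E(g,h)$.
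\end{defn}

Pieces are short. Since $2\cdot\frac5{22}+2\cdot\frac2{11}<1$ and $2\cdot2+2<7$,
\begin{equation}\label{eq:unique}
\text{a closed path in a cell made of two short paths and two pieces is null-homotopic.}
\end{equation}

\begin{defn}
Given a gallery, a path in $R_i$ is \emph{tame} if it consists of a path in $R_i\cap R_{i-1}$, then a short path, then a path in $R_i\cap R_{i+1}$. A path from $g$ to $h$ is \emph{good} if, for some gallery, it has the form $q_1\cdots q_n$, where $q_i$ lies in $R_i$ and is tame unless $R_i\in\E(g,h)$.
\end{defn}

We regard paths in $\Gamma$ as integral $1$-chains.

\begin{lem}\label{lem:paths}
\begin{itemize}
\item[(1)] Any distinct $g,h\in G$ are joined by a simple good path.
\item[(2)] Two good paths from $g$ to $h$ differ by a sum of cycles, each lying in a member of $\E(g,h)$.
\item[(3)] Let $e$ be an edge from $h$ to $h'$, with $g\neq h,h'$. If $q,q'$ are good paths from $g$ to $h,h'$, then $q+e-q'$ is a sum of cycles, each lying in a member of $\E(g,h)\cup\E(g,h')$. The symmetric statement holds at $g$.
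\end{itemize}
\end{lem}

\begin{proof}
(1) Fix a gallery and junction vertices $x_i\in R_i\cap R_{i+1}$. If $R_i$ is not essential, there is a tame path from $x_{i-1}$ to $x_i$ whose short part joins $\pi_{R_i}(g)$ to $\pi_{R_i}(h)$. So good paths exist. Non-consecutive cells of a gallery are disjoint, so a closed subpath of a good path lies in some $q_iq_{i+1}$. Deleting it leaves a good path.

(2) Moving $x_i$ inside the tree $R_i\cap R_{i+1}$ affects neither tameness nor the chain. By \eqref{eq:unique}, the claim therefore holds for paths along the same gallery.

Any two geodesics of $W$ with the same ends are related by moves that replace one vertex by an adjacent one. This follows by induction on the length, since their penultimate vertices are equal, or are adjacent and have a common parent. So suppose that $R_i$ is replaced by $R_i'$. Choose $x_{i-1}\in\pi_{R_{i-1}}(h)$ and $x_i\in\pi_{R_{i+1}}(g)$. Both of these trees lie in $R_i\cap R_i'$, and we take $q_i$ in this intersection. If $R_{i-1}$ is not essential, choose $q_{i-1}$ as in (1), with its last part inside $\pi_{R_{i-1}}(h)$. Choose $q_{i+1}$ symmetrically. The resulting path is good for both galleries.

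(3) By (2) we may choose the galleries. Every cell containing $h$ or $h'$ meets $e$, so $|d(g,h)-d(g,h')|\le1$. If $d(g,h')=d(g,h)+1$, then a gallery $\dots,R_n,h$ gives a gallery $\dots,R_n,e,h'$. Paths that are tame for the first are tame for the second, and the claim follows. The opposite case is symmetric.

Suppose $d(g,h)=d(g,h')$. We claim that $h$ and $h'$ have a common parent towards $g$. If $e$ is not one, then parents $P$ of $h$ and $P'$ of $h'$ are both parents of $e$. Hence $P\cap P'\cap e\ne\emptyset$, and one of $P,P'$ contains both $h$ and $h'$. We can thus use galleries with the same cells $R_1,\dots,R_n$, where $e\subset R_n$, and apply \eqref{eq:unique} in $R_n$.
\end{proof}

The goal of the rest of this section is the following estimate.

\begin{prop}\label{prop:count}
There is a polynomial $Q$ with the following property. Let $a,b$ be cells, let $L=d(a,b)$, and let $j,k\ge0$ be integers with $100k\le j\le L-100(k+1)$. Then at most $Q(L)$ cells at distance $j$ from $a$ are essential for some pair $(g,h)$ satisfying
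\begin{equation}\label{eq:admissible}
d(a,g)\le k\qquad\text{and}\qquad L+d(b,h)\le d(a,h)+k .
\end{equation}
\end{prop}

\subsection{Counting in the non-metric case}

Assume (N). We say that cells $u,v$ are \emph{aligned at $R$} if $I_i(R,u)\cup I_i(R,v)$ is a clique for $i=1,2$. Write $(u|v)_R=\frac12(d(R,u)+d(R,v)-d(u,v))$. For $u=v$, part (2) below is the known nesting of projections in $7$-systolic complexes; see \cite{Os08}.

\begin{lem}\label{lem:thin}
\begin{itemize}
\item[(1)] Every layer is a clique.
\item[(2)] Let $R,R'$ be adjacent, and let $u,v$ be aligned at both. If $P\in\Par_u(R)$ and $P'\in\Par_v(R')$, then $P\simeq R'$ or $P'\simeq R$.
\item[(3)] If $u=v$ or $(u|v)_R\ge5$, then $u,v$ are aligned at $R$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Otherwise the convex set $I_i(u,v)$ contains a path $x,y,x'$ with $x\not\simeq x'$. Take common parents towards $u$ of $x,y$ and of $y,x'$. They are equal or adjacent, so they give a walk of length at most three from $x$ to $x'$ through $I_{i-1}(u,v)$. There is a similar walk through $I_{i+1}(u,v)$, contradicting (W2).

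(2) Suppose not. By alignment, neither of $R,R'$ is a parent of the other towards $u$ or $v$. So they have a common parent $T$ towards $u$ and a common parent $T'$ towards $v$. Note that $T\ne P$ and $T'\ne P'$. Let $O$ be a common parent of $P,T$ towards $u$, and $O'$ a common parent of $P',T'$ towards $v$. Then $O\in I_2(R,u)$ and $O'\in I_2(R,v)$, so $O\simeq O'$. The walks $P,R,R'$ and $P,O,O',P',R'$ contradict (W2).

(3) The case $u=v$ is (1). In general, the constant part of the geodesic in Lemma \ref{lem:parents}(2) has at most two edges. Indeed, if $x_0,\dots,x_3$ were consecutive vertices in it, then by (2) a common parent of $x_0,x_1$ could replace $x_1$, or a common parent of $x_2,x_3$ could replace $x_2$. Apply this to a geodesic from $R$ to $v$. Its decreasing part has length at least $(u|v)_R-1\ge4$, so there are cells $y_i\in I_i(R,u)\cap I_i(R,v)$ for $i\le4$.

Let $i\in\{1,2\}$, and suppose that $x\in I_i(R,u)$ and $x'\in I_i(R,v)$ satisfy $x\not\simeq x'$. By (1), both are adjacent to $y_i$. As in (1), they are joined by a walk of length at most three through cells at distance $i-1$ from $R$. Let $V$ be a common parent of $x,y_i$ towards $u$, and $V'$ a common parent of $x',y_i$ towards $v$. By (W2), $V\not\simeq V'$, so both are adjacent to $y_{i+1}$. Take a common parent $U$ of $V,y_{i+1}$ towards $u$, and a common parent $U'$ of $V',y_{i+1}$ towards $v$. By (1), $U\simeq y_{i+2}\simeq U'$. The walks $V,y_i,V'$ and $V,U,y_{i+2},U',V'$ contradict (W2).
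\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count} in case \textup{(N)}]
We show that $Q=2$ works. Let $d(a,R)=j$. Any two cells within distance $k$ of $a$ are aligned at $R$: they coincide if $k=0$, and otherwise their Gromov product is at least $j-2k\ge5$. If $h$ satisfies \eqref{eq:admissible} or $h=b$, then $d(R,h)\ge d(b,h)+L-k-j$. Hence any two such cells are also aligned at $R$.

Suppose that $R\in\E(g,h)$ and $R\notin I_j(a,b)$. By Lemma \ref{lem:parents}(2), some $P'\in\Par_b(R)$ has $d(a,P')\le j$. So $P'\simeq P$ for some $P\in\Par_a(R)$. By alignment and the Helly property, $P$ meets $\pi_R(g)$, $P'$ meets $\pi_R(h)$, and $P\cap P'\cap R\ne\emptyset$. This gives a short path between the two trees, a contradiction. So all the cells being counted lie in the clique $I_j(a,b)$.

Suppose that there are three of them, $R_i\in\E(g_i,h_i)$ for $i=1,2,3$. For $i\ne i'$, Lemma \ref{lem:thin}(2) and the Helly property show that $R_{i'}$ meets $\pi_{R_i}(g_i)$ or $R_i$ meets $\pi_{R_{i'}}(g_{i'})$. So there is at most one $i$ for which $\pi_{R_i}(g_i)$ misses both other cells. The same holds for $\pi_{R_i}(h_i)$. For a remaining index, the two trees are joined by at most two pieces, a contradiction.
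\end{proof}

\subsection{Counting in the metric case}

Assume (M). An arc of a relator $R$ is \emph{long} if it has at least $\frac5{22}|R|$ edges. If $P,R,P'$ are consecutive in a geodesic of $W$, then the disjoint arcs $P\cap R$ and $P'\cap R$ have two complementary arcs in $R$, which we call \emph{bridges}. We call $R$ \emph{balanced} in this geodesic if both bridges are long.

\begin{lem}\label{lem:balanced}
Every $R\in\E(g,h)$ is balanced in some gallery from $g$ to $h$.
\end{lem}

\begin{proof}
The two arcs $\sigma_1,\sigma_2$ between $\pi_R(g)$ and $\pi_R(h)$ are long. Choose $P_i\in\Par_g(R)$ and $P_i'\in\Par_h(R)$ with no edge in $\sigma_i$. Then $\sigma_i$ is a bridge for $(P_i,P_i')$, and we may assume that the other bridge $\tau_i$ of this pair is not long. Now consider $(P_1,P_2')$. Its bridge in $\sigma_1$ covers $R$ together with $\tau_1,P_1,P_1',P_2'$. Its bridge in $\sigma_2$ covers $R$ together with $\tau_2,P_1,P_2,P_2'$. Since $2\cdot\frac5{22}+3\cdot\frac2{11}=1$, both bridges are long.
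\end{proof}

For a finite set $\K$ of cells, let $\K^+$ consist of $\K$ and all relators that have a long arc in $\bigcup\K$.

\begin{lem}\label{lem:heavy}
The cardinality of $\K^+$ is bounded in terms of the cardinality of $\K$.
\end{lem}

\begin{proof}
Call the ends of the arcs $K\cap K'$, for distinct $K,K'\in\K$, \emph{corners}. All branch vertices of $\bigcup\K$ are corners, so boundedly many maximal simple paths of $\bigcup\K$ start at corners. A long arc in $\bigcup\K$ of a relator $R\notin\K$ is not a piece, so it passes through a corner. Hence it is the union of initial segments, of lengths $x$ and $y$ say, of two such paths from that corner.

Suppose that $R'$ gives the same two paths, with lengths $x',y'$, where $x+y\le x'+y'$. If $\big|\frac{x}{x+y}-\frac{x'}{x'+y'}\big|\le\frac15$, then $|R\cap R'|\ge\frac45(x+y)\ge\frac2{11}|R|$, so $R=R'$. Thus each pair of paths accounts for at most five relators.
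\end{proof}

We recall some standard facts about diagrams; see \cite{Ch,JS}. A closed walk in $W$ bounds a possibly singular van Kampen diagram $D$, whose faces are triangles of $W$. We always take $D$ of minimal area. This area is at most quadratic in the length of the walk.

If an interior vertex of $D$ maps to $R$, then $R$ is a relator and is covered by the images of the neighbours of that vertex. Otherwise, by the Helly property, these images span an intersection graph of subpaths of a path. Such a graph is chordal, so the link could be filled with fewer triangles. In particular, interior vertices have degree at least six, and $D$ is itself a systolic complex. We call an interior vertex of degree six \emph{flat}.

Consider a nonsingular subdisc, and let $t(v)$ be the number of its triangles at $v$. Put $\kappa(v)=6-t(v)$ in its interior and $\kappa(v)=3-t(v)\le 2$ on its boundary. Euler's formula gives $\sum\kappa=6$. On a geodesic boundary path, inner vertices have $t\ge2$, and between two with $t=2$ there is one with $t\ge4$, since otherwise there is a shortcut. Hence
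\begin{equation}\label{eq:side}
\textstyle\sum\kappa\le1\ \text{ over any run of consecutive inner vertices of a geodesic boundary path.}
\end{equation}

The next lemma says that flat regions do not branch.

\begin{lem}\label{lem:flat}
Given cells $K_1,K_2$, there are at most two cells $R$ such that $K_1K_2R$ is the image of a triangle with three flat vertices in some minimal diagram.
\end{lem}

\begin{proof}
The image $K$ of a flat vertex is covered by six arcs, each shorter than $\frac2{11}|K|$. So each arc has more than $\frac1{11}|K|$ edges outside the other five, and any two of the arcs have total length greater than $\frac3{11}|K|$.

It follows that the arc $R\cap K_i$ meets $K_1\cap K_2$, and neither contains it nor is contained in it. So $R$ contains exactly one end $w$ of $K_1\cap K_2$. From $w$ it runs along $K_1$ in one direction and along $K_2$ in the other, away from $K_1\cap K_2$. The lengths $x_i=|R\cap K_i|$ satisfy
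\[
\tfrac1{11}|K_i|<x_i<\tfrac2{11}|K_i|,\qquad x_1+x_2>\tfrac3{11}|R| .
\]
Suppose that $R'\ne R$ gives the same end $w$, with lengths $x_i'$, and put $y_i=\min\{x_i,x_i'\}$. The first pair of inequalities gives $x_i+x_i'<3y_i$. On the other hand,
\[
y_1+y_2\le|R\cap R'|<\tfrac2{11}\min\{|R|,|R'|\},
\]
so both $x_1+x_2$ and $x_1'+x_2'$ exceed $\frac32(y_1+y_2)$. Adding these inequalities gives a contradiction.
\end{proof}

The six neighbours of a flat vertex have distinct images. Hence, if two triangles share an edge and all their vertices are flat, then the map on one triangle determines the map on the other.

\begin{lem}\label{lem:local}
Given cells $K,K'$, consider all geodesics $\sigma$ of length at most $56$ that begin within distance one of $K$ and end within distance one of $K'$. The number of relators that are balanced in some such $\sigma$ is bounded by an absolute constant.
\end{lem}

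\begin{proof}
Fix a geodesic $\tau$ from $K$ to $K'$. Let $\K_0$ be its vertex set, and put $\K_{i+1}=\K_i^+$. Close up $\sigma$ and $\tau$ with at most two edges and take a minimal diagram $D$. It has at most $N$ vertices, where $N$ is an absolute constant.

We claim that every nonempty set $U$ of interior vertices contains a vertex whose neighbours in $U\cup\sigma$ lie among three consecutive vertices of its link. Consider the graph induced on $U\cup\sigma$ and its blocks, that is, its maximal connected subgraphs without a cut vertex. If every block contains an edge of $\sigma$, then all cut vertices lie on $\sigma$; choose any block $\Lambda$ that meets $U$. Otherwise, choose an end block $\Lambda$ with no edge of $\sigma$. In both cases, the vertices of $\Lambda$ that are cut vertices or lie on $\sigma$ form a subpath of $\sigma$, a single vertex, or the empty set. If $\Lambda$ is a vertex or an edge, the claim is clear. Otherwise its outer cycle bounds a subdisc. The vertices just described lie on this cycle and contribute at most $2+1+2=5$ to $\sum\kappa$, by \eqref{eq:side}. So another vertex of the cycle lies in at most two triangles of the subdisc. This proves the claim.

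The remaining neighbours of such a vertex are consecutive, and their images cover an arc that is more than $\frac5{11}$ of its image. Apply the claim to the set of interior vertices whose images are not in $\K_i$, for $i=0,1,\dots$ in turn. We find that all interior vertices map to $\K_N$.

Let $R$ be balanced in $\sigma$. If its vertex in $D$ does not lie on $\tau$, then its link is a path between its two neighbours on $\sigma$. The inner vertices of this path are not on $\sigma$, so they map to $\K_N$. Their images cover a bridge of $R$. In either case $R\in\K_{N+1}$, and Lemma \ref{lem:heavy} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count} in case \textup{(M)}]
Fix a geodesic $c$ from $a$ to $b$. Let $(g,h)$ satisfy \eqref{eq:admissible}, let $(c_i')$ be any gallery from $g$ to $h$, and put $n=L-2k$. Both $b$ and $c_n'$ lie in the convex ball of radius $d(g,h)-n$ about $h$. So a geodesic $\beta$ between them stays at distance at least $n$ from $g$. Let $\alpha$ be a geodesic from $g$ to $a$, and let $D$ be a minimal diagram for the quadrilateral with sides $\alpha$, $c$, $\beta$ and $c'=(c'_0,\dots,c'_n)$. It has $O(L^2)$ triangles.

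The \emph{level} of a vertex of $D$ is its distance in $D$ from the corner $g$. Thus $c_i'$ has level $i$, and boundary vertices with level strictly between $k$ and $n$ lie on $c$ or $c'$.

\medskip\noindent\emph{Claim.} There is a set $\PP$ of cells, which contains $c$, depends only on $c$, and has cardinality polynomial in $L$, with the following property. If $k<l$ and $l+27<n$, then one of $c'_l,\dots,c'_{l+27}$ is within distance one of $\PP$.
\medskip

The Claim implies the proposition. Indeed, let $R\in\E(g,h)$ with $d(a,R)=j$. By Lemma \ref{lem:balanced}, we may choose the gallery so that $R=c'_i$ is balanced. Here $|i-j|\le k$. Apply the Claim with $l=i+1$ and with $l=i-28$. The second choice is unavailable only if $k=0$ and $i\le28$, and then we use $c'_0=a\in\PP$ instead. By Lemma \ref{lem:local}, there are $O(|\PP|^2)$ possibilities for $R$.

To prove the Claim, we may assume that none of $c'_l,\dots,c'_{l+27}$ is equal or adjacent in $D$ to a vertex of $c$. Then none is a cut vertex, so they lie on the boundary of one maximal nonsingular subdisc $D_0$. This boundary consists of at most four geodesics. By \eqref{eq:side}, the sum of $\kappa$ is at most $12$ over $\partial D_0$, and at most $13$ over any run of consecutive boundary vertices. So $D_0$ has at most six non-flat interior vertices, and each boundary vertex lies in at most ten of its triangles. Choose four levels $q-1,q,q+1,q+2$ in $[l,l+27]$ that contain no non-flat interior vertex of $D_0$.

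Every triangle has zero or two edges joining level $q$ to level $q+1$. Crossing such edges, we obtain a strip of triangles $\Delta_1,\dots,\Delta_M$ that leads from $c'_qc'_{q+1}$ to another boundary edge of $D_0$. That edge must belong to $c$. Say that a triangle of the strip has \emph{type} $1$ or $2$ according to its number of vertices of level $q$, and let $T_1,T_2$ be the numbers of triangles of these types.

Two consecutive triangles cannot both have type $2$. Otherwise some vertex would have three parents in $D$, and they would span a $3$-simplex with it. The midline of the strip cuts $D_0$ into two discs. Euler's formula, applied to the contractible subcomplex on the side of the level $q+1$ vertices of the strip, shows that the sum of $\kappa$ over that side is $3+T_1-T_2$. This sum is at most $13$. Therefore the types alternate except in at most $11$ places, and there are only polynomially many possible sequences of types.

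Let $\Delta_s$ be the first triangle containing a vertex $u$ of $c$. Let $\Delta_r$ be the last earlier triangle containing a vertex of $c'$. There are $O(L)$ possibilities for the images of the vertices of $\Delta_s$. To see this, start from a boundary edge at $u$ and go round the at most ten triangles of $D_0$ at $u$. Each new vertex either lies on $c$ and is adjacent to $u$, or is flat. In the flat case its image has a long arc in the images of $u$ and the preceding vertex, so Lemma \ref{lem:heavy} leaves boundedly many choices.

All vertices of $\Delta_{r+1},\dots,\Delta_{s-1}$ are flat. If this list is nonempty, Lemma \ref{lem:flat} leaves at most two choices for the image of $\Delta_{s-1}$. The images of the other triangles in the list are then determined by the sequence of types. So the image of $\Delta_{r+1}$ belongs to a family of polynomial size that depends only on $c$. Add the vertices of all these triangles to $\PP$. Since $\Delta_{r+1}$ has a vertex adjacent to $c'_q$ or $c'_{q+1}$, the Claim follows.
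\end{proof}

\section{Main theorem}\label{sec:main}

We now verify Lemma \ref{lem:criterion}, treating (M) and (N) together. Enumerate $X$ and give the $n$th letter length $2n$. This defines a proper length function on $G$ with $d(1,s)\le|s|$. Put $F_n=\{s\in G:|s|\le n\}$.

For a path $q$ in $\Gamma$, consider a walker who follows $q$ and stops for good at its end, or just before the first edge not labelled by one of the first $n$ letters or their inverses. Let $\nu_n(q)$ be the average of the point masses at the first $n$ positions of the walker. Say that two paths \emph{have the same exit} if they are rays with a common tail, or finite paths with the same last vertex. In either case,
\begin{equation}\label{eq:exit}
\lim_{n\to\infty}\|\nu_n(q)-\nu_n(q')\|_1=0 .
\end{equation}

\subsection{Passing to a limit}

Fix $\omega\in\partial G$ and form the ultrapowers of $G$, $\Gamma$ and $W$ along $\omega$. Their vertices, cells and paths are classes of families indexed by $x\in G$, and distances take values in the ultrapower of $\NN$. The preceding results apply to these objects coordinatewise. Classes of constant families are called \emph{standard}. A standard cell has only standard vertices and edges, since cells are finite. A simple path with only standard edges has finite length.

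Let $A$ be the set of standard elements of the ultrapower of $G$. Let $h_\omega$ be the class of the family $(x)_{x\in G}$, and put $B=h_\omega A$. The sets $A$ and $B$ are disjoint. Condition \eqref{eq:limit} says that, in the limit, our kernels take the same value on all pairs in $A\times B$.

Let $W_0$ be the graph of cells at finite distance from $A$. It satisfies (W1) and (W2), so Lemma \ref{lem:parents}(1) applies to all its convex subsets. Let $\A\subset W_0$ be the set of cells that meet $A$.

\begin{lem}\label{lem:standard}
\begin{itemize}
\item[(1)] Two vertices of $A$ that lie in a common cell lie in a standard cell.
\item[(2)] Adjacent members of $\A$ have a common vertex in $A$.
\item[(3)] $\A$ is convex.
\item[(4)] If $h\in B$ and $R\in\A$ does not minimize $d(\cdot,h)$ on $\A$, then $\Par_h(R)$ meets $\A$.
\item[(5)] Let $g\in A$, $h\in B$ and $2\le N\in\NN$. If $I_N(g,h)$ meets $\A$, then all its members are within distance one of $\A$.
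\end{itemize}
By translation, \textup{(1)--(3)} also hold for $B$.
\end{lem}

\begin{proof}
Part (1) follows by looking at one coordinate. Next we show:
\begin{equation}\label{eq:stparent}
\text{if $R\in\A$ and $y\in A\setminus R$, then $\Par_y(R)$ contains a standard cell.}
\end{equation}
This is clear for standard $R$. Otherwise choose $x\in R\cap A$ closest to $y$, and a standard $S\in\Par_y(x)$. Then $S$ is adjacent to $R$, and $d(S,y)\le d(R,y)$. If equality held, then $R$ and $S$ would have a common parent $V$. A vertex of $R\cap S\cap V$ would then be standard and closer to $y$ than $x$ is. So $S\in\Par_y(R)$.

(2) Let $R,R'\in\A$ be adjacent, and let $y\in R'\cap A$. If $y\notin R$, then $R'\in\Par_y(R)$. So $R\cap R'$ meets the standard cell given by \eqref{eq:stparent}.

(3) Let $R,R'\in\A$ be at distance at least two, and let $U\in\Par_{R'}(R)$. Choose $y\in R'\cap A$ and a standard $S\in\Par_y(R)$. If $d(R,y)>d(R,R')$, then $U\in\Par_y(R)$. Otherwise $d(S,R')\le d(S,y)<d(R,R')$, because every neighbour of $y$ meets $R'$; so $S\in\Par_{R'}(R)$. In both cases $U\simeq S$, and hence $U\in\A$.

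(4) Apply Lemma \ref{lem:parents}(2) to $R$ and a member of $\A$ that is closer to $h$, and use (3).

(5) Otherwise the convex set $I_N(g,h)$ contains a geodesic $u_0,u_1,u_2$ with $u_0\in\A$ and $u_1\notin\A$. Take common parents towards $g$: first $P$ of $u_0,u_1$, then $P'$ of $u_1,u_2$. By convexity of the layer, $P'\not\simeq u_0$. So $P$ and $P'$ are adjacent and have a common parent $O$. By (3), $P,O\in\A$. By (1) and (2), some standard cell $S$ meets both $u_0$ and $O$. The walks $u_0,u_1,P'$ and $u_0,S,O,P'$ contradict (W2).
\end{proof}

For $h\in B$, the values of $d(\cdot,h)$ on $\A$ differ by ordinary integers. Whether they have a minimum does not depend on $h\in B$. We partition $\partial G$ into four sets:
\begin{itemize}
\item[$\Omega_1$:] there is no minimum, and each pair in $A\times B$ has finitely many standard essential relators;
\item[$\Omega_2$:] there is no minimum, and some pair in $A\times B$ has infinitely many standard essential relators;
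\item[$\Omega_3$:] $d(1,h_\omega)$ is finite, so that there is a minimum;
\item[$\Omega_4$:] $d(1,h_\omega)$ is infinite and there is a minimum.
\end{itemize}
These sets are invariant under left and right translations. They are Borel, being defined by countably many conditions of the form $E\in\omega$ with $E\subset G$.

All choices in the definitions of kernels below are made for $g=1$ and then translated. Where a recipe does not apply, the value at $(g,h)$ is the point mass at $g$.

\subsection{Galleries that stay in the standard part}

For each pair of distinct elements choose a simple good path $\gamma(g,h)$.

\begin{lem}\label{lem:stay}
Let $\omega\in\Omega_1\cup\Omega_2$ and $(g,h)\in A\times B$. For each $j\in\NN$, the members of $\E(g,h)$ at distance $j$ from $g$ are standard and finite in number. The standard edges of $\gamma(g,h)$ form a ray, which is an initial part of $\gamma(g,h)$.
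\end{lem}

\begin{proof}
Let $L\in\NN$. By Lemma \ref{lem:standard}(4), there is a gallery from $g$ to $h$ with $R_0,\dots,R_{L+1}\in\A$. By parts (1) and (2) of that lemma, we may replace $R_1,\dots,R_L$ by standard cells. Apply Proposition \ref{prop:count} with $a=g$, $b=R_L$, $k=0$ and $L\ge j+100$. It gives a finite set of standard cells that contains the relators in question.

By Lemma \ref{lem:paths}(2), $\gamma(g,h)$ agrees with a good path along this gallery modulo cycles in essential relators. Since $L$ is arbitrary, all edges of $\gamma(g,h)$ that belong to $W_0$ are standard. Write $\gamma(g,h)=q_1q_2\cdots$ as in the definition of a good path. These edges are exactly the edges of the paths $q_i$ with $i\in\NN$. Each such $q_i$ is therefore finite, and the claim follows.
\end{proof}

\begin{prop}\label{prop:stay}
On each of $\Omega_1$ and $\Omega_2$, there are local kernels satisfying \eqref{eq:limit}.
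\end{prop}

\begin{proof}
On $\Omega_1$, put $\mu_{l,m,n}(g,h)=\nu_n(\gamma(g,h))$. Any two pairs in $A\times B$ are related by finitely many moves along an edge. By Lemmas \ref{lem:paths}(3) and \ref{lem:stay}, the corresponding rays differ in finitely many edges. So they have a common tail, and \eqref{eq:exit} applies.

For $\Omega_2$, put $\rho_{g,h}(R)=\inf\{|s|+|t|:R\in\E(gs,ht)\}$ and
\[
w_{g,h}(R)=
\begin{cases}
\exp\big(-\rho_{g,h}(R)/l-d(g,R)/m\big)&\text{if }200\rho_{g,h}(R)\le d(g,R),\\
0&\text{otherwise.}
\end{cases}
\]
Let $\mu_{l,m,n}(g,h)$ be the average, with weights $w_{g,h}(R)$, of the uniform measures on the relators $R$ whose vertices lie in $gF_n$.

Let $\omega\in\Omega_2$ and $(g,h)\in A\times B$. From now on, restrict $w_{g,h}$ to standard relators. Its support contains only polynomially many relators at distance $j$ from $g$. This follows from Proposition \ref{prop:count}, with $a=g$, $k=\lfloor j/100\rfloor$, and $b$ at distance $2j+100$ on a gallery from $g$ to $h$. So $w_{g,h}$ is summable, and the limit $n\to\infty$ gives the weighted average over all standard relators. By the definition of $\Omega_2$ and Lemma \ref{lem:stay}, we have $\|w_{g,h}\|_1\to\infty$ as $m\to\infty$ with $l$ fixed.

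Replace $(g,h)$ by $(gs,ht)$ and put $\theta=|s|+|t|$. Both $\rho_{g,h}(R)$ and $d(g,R)$ change by at most $\theta$. On the intersection of the two supports, the weights therefore differ by a factor of at most $e^{\theta/l+\theta/m}$. A relator in only one support has $\rho_{g,h}(R)\ge d(g,R)/200-2\theta$. By the polynomial bound, the total weight of such relators is bounded independently of $m$. Hence
\[
\limsup_{m\to\infty}\frac{\|w_{g,h}-w_{gs,ht}\|_1}{\|w_{g,h}\|_1}\le e^{\theta/l}-1 .
\]
Letting $l\to\infty$ gives \eqref{eq:limit}.
\end{proof}

\subsection{Galleries that leave the standard part}\label{subsec:leave}

In the remaining cases we single out either one cell or one exit from $A$.

\begin{defn}
A \emph{barrier} is a set $Z$ of vertices of the ultrapower of $\Gamma$, disjoint from $A$, such that the set $\LL(Z)$ of cells meeting both $A$ and $Z$ has the following properties.
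\begin{itemize}
\item[(a)] It is nonempty and convex.
\item[(b)] Any two adjacent members have a common vertex in $Z$.
\item[(c)] For $R\in\LL(Z)$, any two vertices of $R\cap Z$ lie, respectively, in cells $V\simeq V'$ whose vertices all belong to $Z$.
\end{itemize}
A \emph{crossing} is a simple path from $A$ to $Z$ that lies in two distinct cells.
\end{defn}

We need two kinds of barriers. If a convex set of cells is at distance exactly one from $\A$, then the vertex set of its union is a barrier, by (W1), Lemma \ref{lem:parents}(1) and Lemma \ref{lem:standard}(3). If some cell meets both $A$ and $B$, then $B$ is a barrier by Lemma \ref{lem:standard}(1)--(3).

\begin{lem}\label{lem:barrier}
Let $Z$ be a barrier. A crossing exists if and only if $\LL(Z)$ has more than one member. The standard vertices and edges of a crossing form an initial part of it, and these parts have the same exit for all crossings.
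\end{lem}

\begin{proof}
First, $\LL(Z)$ is a clique. Otherwise it contains a path $R,U,R'$ with $R\not\simeq R'$. By Lemma \ref{lem:standard}(1) and (2), some standard cell meets both $R$ and $R'$. By (b) and (c), they are also joined by a walk of length at most three through cells contained in $Z$. This contradicts (W2). Hence any two distinct members of $\LL(Z)$ intersect in a tree that meets both $A$ and $Z$, which proves the first claim. The standard part of this tree is connected, by Lemma \ref{lem:standard}(1) and the Helly property. So the standard part of a crossing is an initial part.

As $\LL(Z)$ is a clique, it suffices to compare crossings $q\subset R\cap R'$ and $q'\subset R\cap R''$, where $R',R''\ne R$. Join their initial vertices by a standard piece of $R$, and their last vertices by at most two pieces of $R$ inside $Z$. We obtain a closed path of at most five pieces, which is null-homotopic. So the standard parts of $q$ and $q'$ differ, as chains, by a finite path between their initial vertices. They therefore have the same exit.
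\end{proof}

For $\omega\in\Omega_4$ and $h\in B$, consider the intersection of balls
\[
\C_l(h)=\{R: d(R,y)\le d(A,y)-2\text{ for all }y\in hF_l\}.
\]
It is convex. It is disjoint from $\A$, because $d(\A,y)=d(A,y)-1$.

\begin{lem}\label{lem:bounded}
The distance $d(A,\C_l(h))$ is bounded independently of $l$.
\end{lem}

\begin{proof}
Choose $x\in A$ closest to $h$, and take the geodesics $r^y$ from $x$ to $y\in hF_l$ given by (W3). Since $d(x,h)$ is infinite and $d(h,y)$ is finite, we have $d(r^h_i,r^y_i)\le C_0:=C+2$ for all $i\in\NN$. By the choice of $x$, $d(r_i^h,\A)\ge i-1$. Thus $d(r_N^y,\A)\ge2$ for $N=C_0+3$. By Lemma \ref{lem:standard}(5), the layer $I_N(x,y)$ misses $\A$. Part (4) of that lemma then gives $d(\A,y)>d(x,y)-N$. Hence
\[
d(r^h_{N+C_0},y)\le d(x,y)-N<d(\A,y)
\]
for all $y\in hF_l$. That is, $r^h_{N+C_0}\in\C_l(h)$.
\end{proof}

\begin{prop}\label{prop:leave}
On each of $\Omega_3$ and $\Omega_4$, there are kernels satisfying \eqref{eq:limit}. They can be chosen local if $\Theta$ has property A.
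\end{prop}

\begin{proof}
We first choose equivariant probability measures $\xi^n_{R,v}$, for each cell $R$ and vertex $v\in R$. If $R$ is not a relator, take the point mass at $v$. Suppose that $R$ is a relator. If $\Theta$ has property A, use Definition \ref{def:A} with the first $n$ letters and $\varepsilon=1/n$. To make this equivariant, use one component from each labelled isomorphism class and average over its finite automorphism group. If $\Theta$ does not have property A, take the uniform measure on $R$.

For $g,h\in G$, define a set $\C$ of cells by
\[
\C=
\begin{cases}
hF_m&\text{for }\Omega_3,\\
\{R:d(R,y)\le d(gF_m,y)-2\text{ for all }y\in hF_l\}&\text{for }\Omega_4.
\end{cases}
\]
Let $Z_{l,m}(g,h)$ be the set of vertices of all cells within distance $d(gF_m,\C)-2$ of $\C$. If there is a simple path $q$ from $gF_m$ to $Z_{l,m}(g,h)$ that lies in two distinct cells, put $\mu_{l,m,n}(g,h)=\nu_n(q)$. Otherwise choose a cell $R$ meeting both sets and a vertex $v\in R\cap gF_m$, and put $\mu_{l,m,n}(g,h)=\xi^n_{R,v}$. The choices are made independently of $n$. These kernels are local if $\Theta$ has property A.

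Now fix two pairs $(g,h),(g',h')\in A\times B$.

Let $\omega\in\Omega_3$. For large $m$, we have $d(gF_m,hF_m)=d(A,B)$. From then on, the sets $Z_{l,m}(g,h)$ increase with $m$. Their union $Z$ is the vertex set of the cells within distance $d(A,B)-2$ of $B$, and it is the same for $(g',h')$. If $d(A,B)=2$, then $Z=B$ is a barrier of the second kind. Otherwise $Z$ is a barrier of the first kind, by Lemma \ref{lem:standard}(3) for $B$ and (W1).

If $\LL(Z)$ has several members, then for large $m$ the recipe selects a crossing for both pairs. Lemma \ref{lem:barrier} and \eqref{eq:exit} give \eqref{eq:limit}. If $\LL(Z)=\{R\}$, then for large $m$ it selects $R$ for both pairs, with vertices $v,v'\in R\cap A$. By Lemma \ref{lem:standard}(1), these are joined by a standard path in $R$, and they coincide if $R$ is an edge. Hence $\|\xi^n_{R,v}-\xi^n_{R,v'}\|_1\to0$, and \eqref{eq:limit} holds again.

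Let $\omega\in\Omega_4$. For fixed $l$ and large $m$, we have $\C=\C_l(h)$, and $Z_{l,m}(g,h)$ is a barrier $Z_l(h)$ of the first kind that is independent of $g$ and $m$. The sets $\C_l(h)$ decrease with $l$. Writing $h'=ht$, we have
\[
\C_{l+|t|}(h)\subset\C_l(h')\qquad\text{and}\qquad\C_{l+|t|}(h')\subset\C_l(h).
\]
By Lemma \ref{lem:bounded}, the distances from $A$ to $\C_l(h)$ and $\C_l(h')$ are therefore eventually constant, with the same value. So for large $l$ the barriers $Z_l(h)$ and $Z_l(h')$ also decrease and satisfy these inclusions.

There are now two possibilities. The sets $\LL(Z_l(h))$ and $\LL(Z_l(h'))$ may be the same singleton for all large $l$. Otherwise both have several members for all large $l$, and the selected paths are crossings for one barrier $Z_{l_0}(h)$. In both cases we conclude as for $\Omega_3$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:graphical}]
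Subdivide as in Remark \ref{rem:subdivide}. By Lemma \ref{lem:criterion} and Propositions \ref{prop:stay} and \ref{prop:leave}, the resulting group satisfies \eqref{eq:S}, and it is bi-exact if $\Theta$ has property A. Both conclusions pass to the original group $G$, which is a free factor. Since unions of cycles have property A, this proves Theorem \ref{thm:main}.

It remains to show that $\Theta$ has property A if $G$ is exact. Given a finite $S\subset X$ and $\varepsilon>0$, exactness provides a finite set $F\subset G$ and measures $\eta_g\in\Prob(gF)$ with $\|\eta_g-\eta_{gs}\|_1<\varepsilon$ for all $g\in G$ and $s\in S$ \cite[Chapter 5]{BO}. Identify a component of $\Theta$ with a relator $R$. Choose a map $\phi\colon RF\to R$ with $\phi(y)\in yF^{-1}$, and put $\xi_v=\phi_*\eta_v$. These measures have the required variation, and $\xi_v$ is supported in $R\cap vFF^{-1}$.

For each $u\in FF^{-1}$ that lies in a relator with $1$, fix such a relator $R_u$. Intersections of relators are connected, so every relator containing $1$ and $u$ contains a simple path of $R_u$ between them. The labels of these finitely many paths form the set of words required in Definition \ref{def:A}.
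\end{proof}

\section{Optimality of the constants}\label{sec:sharp}

A bi-exact group cannot contain $\ZZ\times\mathbb F_2$. Indeed, let $z$ generate the first factor. Taking $t=s^{-1}$ in \eqref{eq:S} shows that the measures $\mu(z^n)$ are asymptotically invariant under the free group $\mathbb F_2$, which is impossible. Direct products in $C(6)$-groups were studied by Bigdely and Wise \cite{BW}. The point of the following example is its metric constant: it is the equality case of the inequalities in Lemma \ref{lem:flat}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Take letters $a_i,b_i$ for $i=1,2,3$, with indices read modulo $3$. Let each of $t_i,u_i,c_i,d_i$ be a product of two further letters, all these letters being distinct. Impose the six relations
\[
t_i^{-1}a_ia_{i+1}a_{i+2}\,t_i=c_id_i,\qquad u_i^{-1}b_ib_{i+1}b_{i+2}\,u_i=d_ic_i .
\]
Each has length $11$. A cyclic subword of length three is either one of the words $a_ia_{i+1}a_{i+2}$ and $b_ib_{i+1}b_{i+2}$, or contains a junction between two of the five blocks of its relation. These words and junctions each occur only once, also up to inversion. So all pieces have length at most two. This gives $C(6)$, and $C'(\lambda)$ for all $\lambda>\frac2{11}$.

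Put $z=a_1a_2a_3$, $z'=b_1b_2b_3$ and
\[
w_i=(a_1\cdots a_{i-1})\,t_ic_iu_i^{-1}\,(b_1\cdots b_{i-1})^{-1}.
\]
Use the first three relations to eliminate one letter of each $d_i$. The other relations become $w_i^{-1}zw_i=z'$. The elements $z,z',w_1,w_2,w_3$ are part of a basis of the free group on the remaining letters. Eliminating $z'$, we see that the group is the free product of a free group with
\[
\langle z\rangle\times\langle w_2w_1^{-1},\,w_3w_1^{-1}\rangle\cong\ZZ\times\mathbb F_2 .
\]
Hence it is not bi-exact.
\end{proof}

\end{document}
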